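\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheoremA}{Main Theorem A}
\newtheorem*{maintheoremB}{Main Theorem B}
\newtheorem*{maintheoremC}{Main Theorem C}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\Sone}{\mathbb S}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\re}{\operatorname{Re}}

\title[Rajchman Sets Without the Riesz Property]
{Rajchman Sets Without the Riesz Property: A Multiscale Construction
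and an Exact Gap Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct a Rajchman set of integers that is not a Riesz set. It is the
spectrum of a nonzero singular measure, although every measure with spectrum
in it has Fourier coefficients in $\ell^3$. The same set shows that a small
$2$ set need not be a Riesz set. The proof iterates a one-level coefficient
estimate whose constant is exactly one in $\ell^3$ and larger than one in
$\ell^2$.

We also determine which lower bounds on the ratios $n_{k+1}/n_k$ force every
measure with spectrum in $\{0,\pm n_k\}$ to be absolutely continuous. Any
bound tending to one, however slowly, admits a singular probability measure.
Consequently, an SIP$^*$ set need not be predictive for processes of zero
entropy. Finally, Rajchman sets without the Riesz property exist in every
infinite discrete abelian group.
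\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

Let $G$ be a compact abelian group, with dual group $\Gamma$ written
additively. The main case is $G=\T=\mathbb R/\Z$ and $\Gamma=\Z$. A measure
is a finite complex regular Borel measure, and
\[
 \widehat\nu(\gamma):=\int_G\overline{\gamma(x)}\dd\nu(x),
 \qquad
 \spec\nu:=\{\gamma\in\Gamma:\widehat\nu(\gamma)\ne0\}.
\]
For $E\subset\Gamma$, let $M_E$ be the space of measures with spectrum in
$E$. The set $E$ is called
\begin{itemize}
\item a \emph{Riesz set} if every $\nu\in M_E$ is absolutely continuous;
\item a \emph{Rajchman set} if every measure whose Fourier coefficients
vanish at infinity on $\Gamma\setminus E$ has coefficients vanishing at
infinity on $\Gamma$;
\item a \emph{small $2$ set} if $\nu_1*\nu_2$ is absolutely continuous for
all $\nu_1,\nu_2\in M_E$.
\end{itemize}

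The positive integers have all three properties, by the classical theorems
of F.~and M.~Riesz and of Rajchman. Hadamard lacunary sets, and more
generally $\Lambda(1)$ sets, are Riesz sets \cite{Zygmund,RudinGaps}. Meyer
\cite{Meyer} and Godefroy \cite{Godefroy} obtained many arithmetic examples,
but no arithmetic characterization is known. Rajchman sets, studied by Pigno
\cite{Pigno}, do have one. Host and Parreau \cite{HP} proved that
$E\subset\Z$ is a Rajchman set exactly when it contains no translate of the
spectrum of an infinite Riesz product. Thus every Riesz set of integers is a
Rajchman set, and the converse would characterize Riesz sets; see \cite{HMP}
for this theory.

A parallel question arose earlier. Glicksberg \cite{Glicksberg} proved that
$E$ is a small $2$ set if $E\cap(\gamma-E)$ is finite for every $\gamma$.
Wallen \cite{Wallen} reached the same conclusion for sets of integers whose
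gaps tend to infinity. Neither argument decides whether the measures
themselves are absolutely continuous. To our knowledge, the following
questions have remained open:
\begin{quote}
\emph{Is every Rajchman set, or every small $2$ set, a Riesz set? In
particular, must a measure be absolutely continuous if the gaps in its
spectrum tend to infinity?}
\end{quote}

We show that all the answers are negative. The condition that
$\widehat\nu\in\ell^2$ for every $\nu\in M_E$ makes $E$ a Riesz set. Our
first result shows that $\ell^2$ cannot be replaced by $\ell^3$ here. Put
\begin{equation}\label{eq:sstar}
 s_*:=\frac{\log2}{\log(4/\pi)}=2.869\ldots.
\end{equation}

\begin{maintheoremA}[Theorem~\ref{thm:coefficients}]
Let $\omega:\N\to(0,\infty)$ tend to infinity. There is a singular measure
$\mu$ on $\T$, with $\widehat\mu(0)=1$ and $\widehat\mu\in\ell^s$ for all
$s>2$, whose spectrum $E$ has the following properties.
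\begin{enumerate}
\item[\textup{(i)}] $\|\widehat\nu\|_{\ell^{s_*}}\le C\|\nu\|$ for every
$\nu\in M_E$, where $C$ is an absolute constant.
\item[\textup{(ii)}] $E\cap(-E)=\{0\}$, and
$|E\cap(t\pm E)|\le\omega(|t|)$ for every integer $t\ne0$.
\item[\textup{(iii)}] $E$ contains no nontrivial three-term arithmetic
progression.
\end{enumerate}
In particular, $E$ is a Rajchman set and a small $2$ set, but not a Riesz
set.
\end{maintheoremA}

By (i), the convolution of any two measures in $M_E$ belongs to $L^2$, and
the convolution of any three has an absolutely convergent Fourier series.
By (ii), the set satisfies the hypotheses of both Glicksberg and Wallen.
The function $\omega$ cannot be bounded, since then $E$ would be a
$\Lambda(4)$ set and hence a Riesz set.

Our second result identifies the gap conditions that force absolute
continuity. Given numbers $q_k\ge1$, call a strictly increasing sequence
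$(n_k)$ of positive integers \emph{admissible} if $n_{k+1}\ge q_kn_k$ for
every $k$.

\begin{maintheoremB}[Theorem~\ref{thm:gaps}]
The following are equivalent.
\begin{enumerate}
\item[\textup{(i)}] $\{0,\pm n_k:k\ge1\}$ is a Riesz set for every
admissible sequence.
\item[\textup{(ii)}] No such set contains the spectrum of a singular
probability measure.
\item[\textup{(iii)}] $\liminf_{k\to\infty}q_kq_{k+1}\cdots q_{k+J-1}>1$
for some $J\ge1$.
\end{enumerate}
\end{maintheoremB}

Condition (iii) makes $(n_k)$ a finite union of Hadamard sequences, so the
classical theorem on lacunary Fourier--Stieltjes series is optimal. For
example, the spectrum of a singular probability measure can lie in a set
$\{0,\pm n_k\}$ with $n_{k+1}/n_k\ge1+1/\log\log(k+10)$. Such measures also
show that the necessary condition for predictive sets found by Chandgotia
and Weiss \cite{CW} is not sufficient; see Corollary~\ref{cor:prediction}.

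The order structure of $\Z$ plays no role in the basic counterexample.

\begin{maintheoremC}[Theorem~\ref{thm:groups}]
Every infinite compact abelian group carries a singular probability measure
whose spectrum is both a Rajchman set and a small $2$ set.
\end{maintheoremC}

The idea for Main Theorem A(i) comes from Li's work \cite{Li} on a different problem,
Fourier restriction for Moran measures. Near a single exponential, an
$\ell^s$ norm of coefficients increases only to order $s$, while the
normalizing norm increases to second order. For $s>2$, Li uses this to bring
the one-level constants so close to one that Minkowski's inequality can be
applied through arbitrarily many levels. At $s=2$ their product may diverge
\cite[Lemma~2.3 and Propositions~2.2 and~2.7]{Li}.

We make the same comparison with $L^1$ as the normalizing norm.
Our construction starts from polynomials of unit $L^2$ norm
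and negligible $L^1$ norm. Adding them to a flat polynomial with the same
coefficient magnitudes produces functions that are nearly equal in $L^1$
but have disjoint spectra. These allow us to pull apart the frequencies of a
Riesz-type product without losing singularity. The constant one at $s=s_*$
then gives Main Theorem A(i), although the number of levels is unbounded.
No theorem of \cite{Li} is needed in the proofs.

Several ingredients are classical. The flat polynomials are those of Golay,
Shapiro and Rudin \cite{RudinRS}. Iteration of a contractive $L^1$ estimate
over the variables of a polydisc appears in Helson's inequality
\cite{Helson}. Kozma and Olevskii \cite{KO} separated the frequencies of a
polynomial to construct almost lacunary Menshov spectra. Their separating
factors approximate the constant $1$ in measure. Functions of mean zero
cannot do this in $L^1$, which is the norm needed to construct a measure.
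Lemma~\ref{lem:separation} supplies the substitute.

We write $e(x)=e^{2\pi ix}$ and $\Sone=\{z\in\mathbb C:|z|=1\}$. Integrals
and $L^p$ norms on compact groups refer to Haar probability measure unless
another measure is shown.

Section~\ref{sec:level} computes the one-level constant and iterates it.
Section~\ref{sec:separation} separates spectra, and
Section~\ref{sec:limit} constructs the singular limits. Main Theorems A and
B are proved in Section~\ref{sec:integers}. Section~\ref{sec:further}
contains Main Theorem C and two applications.

\section{An exact one-level coefficient estimate}\label{sec:level}

\subsection{The one-level constant}

The mean of $|1+tz|$ over $\Sone$ is $1+t^2/4+O(t^4)$. For every $s>2$ it
therefore dominates $(1+t^s)^{1/s}$ when $t$ is small. At the exponent
\eqref{eq:sstar} the comparison holds for all $t$.

\begin{lemma}\label{lem:level}
For all $a,b\in\mathbb C$,
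\[
 \bigl(|a|^{s_*}+|b|^{s_*}\bigr)^{1/s_*}\le\int_{\Sone}|a+bz|\dd z.
\]
\end{lemma}

\begin{proof}
Write $s=s_*$ and $\varphi(t)=\int_{\Sone}|1+tz|\dd z$. By symmetry and
homogeneity, it suffices to prove $\varphi(t)^s\ge1+t^s$ for $0<t\le1$.
Parseval's identity for $(1+tz)^{1/2}$ gives
\[
 \varphi(t)=1+\sum_{j\ge1}\binom{1/2}{j}^2t^{2j}.
\]
Hence $A(x)=\log(\varphi(e^x)-1)$ is convex on $(-\infty,0]$, by H\"older's
inequality. Next put $B(y)=\log((1+e^y)^s-1)$. With $\tau=(1+e^y)^{-1}$,
\[
 B'(y)=s\,\frac{1-\tau}{1-\tau^s}.
\]
This is positive and decreasing in $\tau$, so $B$ is increasing and convex.
It follows that $H(x)=B(A(x))=\log(\varphi(e^x)^s-1)$ is convex.

We have $\varphi(1)=4/\pi$, so $\varphi(1)^s=2$. The left derivative of
$\varphi$ at $1$ is
\[
 \int_{\Sone}\frac{1+\re z}{|1+z|}\dd z=\frac12\varphi(1).
\]
Thus $H(0)=0$, and the left derivative of $H$ at $0$ is $s$. Convexity gives
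$H(x)\ge sx$ for $x\le0$, as required.
\end{proof}

\subsection{Iteration over the levels}

A polynomial is \emph{multi-affine} if it has the form
\[
 P(z)=\sum_{v\in\{0,1\}^m}a_vz^v,
 \qquad z^v=z_1^{v_1}\cdots z_m^{v_m}.
\]

\begin{proposition}\label{prop:iteration}
Every multi-affine polynomial satisfies
$\|a\|_{\ell^{s_*}}\le\|P\|_{L^1(\Sone^m)}$.
\end{proposition}

\begin{proof}
The case $m=0$ is trivial. For $m\ge1$, write $P=P_0+z_mP_1$, where $P_0$
and $P_1$ depend only on the first $m-1$ variables. Lemma~\ref{lem:level}
and Minkowski's inequality give
\[
 \|P\|_1\ge\int_{\Sone^{m-1}}\bigl(|P_0|^{s_*}+|P_1|^{s_*}\bigr)^{1/s_*}
 \ge\bigl(\|P_0\|_1^{s_*}+\|P_1\|_1^{s_*}\bigr)^{1/s_*}.
\]
Induction completes the proof.
\end{proof}

At $s=2$ the behavior is the opposite. From now on, $K$ denotes either
$\Sone$ or the group of $p$th roots of unity for a prime $p$. The finite
groups are needed only for Main Theorem C. The function $|1+z|$ is
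nonconstant on $K$ and has $L^2$ norm $\sqrt2$. Therefore
\begin{equation}\label{eq:spike}
 \Bigl\|\prod_{i=1}^k\frac{1+z_i}{\sqrt2}\Bigr\|_{L^1(K^k)}=\kappa^k,
 \qquad \kappa:=\frac1{\sqrt2}\int_K|1+z|\dd z<1,
\end{equation}
although this product has $L^2$ norm one.

\section{Disjoint spectra, nearly equal functions}\label{sec:separation}

\subsection{Flat and concentrated sign patterns}

We compare polynomials whose coefficients differ only in sign. One is
bounded, and all the others contain the factor in \eqref{eq:spike}.

\begin{lemma}\label{lem:separation}
Fix $M\ge1$. For each $k\ge1$ there are an integer $m$ and multi-affine
polynomials $r,r_1,\ldots,r_M$ on $K^m$, with real coefficients, such that
\begin{enumerate}
\item[\textup{(i)}] $|r|\le1$ and $\|r\|_2^2=1/2$;
\item[\textup{(ii)}] $r_1,\ldots,r_M$ have pairwise disjoint spectra;
\item[\textup{(iii)}] $\|r_j-r\|_1\le2^M\kappa^k$, $\|r_j\|_2\le2^M$ and
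$\|\widehat{r_j}\|_\infty\le2^{M-k/2}$ for every $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $m=M(k+1)+1$, and divide $\{1,\ldots,m-1\}$ into consecutive intervals
$I_1,\ldots,I_M$, each with $k+1$ elements. For $v\in\{0,1\}^m$ and
$\xi\in\{0,1\}^M$, define
\[
 Q_g(v)=\sum_{i\in I_g}v_iv_{i+1},
 \qquad
 P_\xi(z)=2^{-(m+1)/2}\sum_v(-1)^{\sum_g(1+\xi_g)Q_g(v)}z^v.
\]
The monomials $z^v$ are distinct characters of $K^m$, so
$\|P_\xi\|_2^2=1/2$.

Set $r=P_0$. With
\[
 Z_i=\begin{pmatrix}1&0\\0&z_i\end{pmatrix},\qquad
 T=\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix},\qquad
 \mathbf u=\frac1{\sqrt2}\begin{pmatrix}1\\1\end{pmatrix},
\]
we have $r=\mathbf u^{\mathsf T}Z_1TZ_2\cdots TZ_m\mathbf u$. All the
matrices are unitary, so $|r|\le1$. This proves (i).

Suppose that $\xi_g=1$ for some $g$. Then $Q_g$ does not affect the signs in
$P_\xi$. The $k$ variables $v_i$ with $i-1,i\in I_g$ occur in no other
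$Q_{g'}$. Hence $P_\xi$ is the product of the $k$ corresponding factors
$(1+z_i)/\sqrt2$ and a polynomial in the remaining variables of $L^2$ norm
$2^{-1/2}$. By \eqref{eq:spike},
\begin{equation}\label{eq:small}
 \|P_\xi\|_1\le\kappa^k\qquad(\xi\ne0).
\end{equation}

For $\eta\in\{0,1\}^M$, put $r_\eta=\sum_\xi(-1)^{\eta\cdot\xi}P_\xi$.
Summing first in $\xi$ gives
\[
 r_\eta(z)=2^{M-(m+1)/2}
 \sum_{v:\ Q_g(v)\equiv\eta_g\ (\mathrm{mod}\,2)\text{ for all }g}
 (-1)^{\sum_gQ_g(v)}z^v.
\]
Distinct labels $\eta$ therefore give disjoint spectra. The last formula
gives the bound on the coefficients. The other two bounds in (iii) follow
from the triangle inequality and \eqref{eq:small}. Any $M$ of these
polynomials may be taken as $r_1,\ldots,r_M$.
\end{proof}

\subsection{Separating the frequencies of a product}

Write points of $K^{m+1}$ as $y=(z_0,z)$, where $z\in K^m$. Its characters
are $y^w$ with $w\in\Z^{m+1}$, taken modulo $p$ when $|K|=p$. A
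trigonometric polynomial on $G\times K^{m+1}$ is \emph{separated} if it has
the form
\begin{equation}\label{eq:separated}
 d(x,y)=\sum_{w\in\Lambda}c_w\gamma_w(x)y^w,
 \qquad 0\notin\Lambda,\quad c_w\ne0,\quad\gamma_w\in\Gamma.
\end{equation}
Thus each frequency in $y$ is accompanied by just one frequency in $x$. In a
product $f(x)u(y)$, by contrast, it is accompanied by the whole spectrum of
$f$. The next proposition approximates such a product by a separated
polynomial.

\begin{proposition}\label{prop:step}
Let $f$ be a trigonometric polynomial on $G$ with $\widehat f(0)=1$, and let
$\eps>0$. Work under either of the following hypotheses:
\begin{enumerate}
\item[\textup{(I)}] $K=\Sone$;
\item[\textup{(II)}] $f>0$, and if $|K|=2$ then $2\gamma=0$ for all
$\gamma\in\spec f$.
\end{enumerate}
There are an integer $m$, a polynomial $u:K^{m+1}\to[-1/2,1/2]$, and a
separated polynomial $d$ with all $\gamma_w\in\pm\spec f$, such that
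\begin{equation}\label{eq:step}
 \int u=0,\qquad \int u^2\ge\frac1{16},\qquad
 \iint|d-fu|\le\eps,\qquad \|\widehat d\,\|_{\ell^{2+\eps}}\le\eps.
\end{equation}
In case \textup{(I)}, we can arrange that
$\Lambda=\Lambda^+\cup(-\Lambda^-)$ for disjoint sets
$\Lambda^+,\Lambda^-\subset\{1\}\times\{0,1\}^m$. In case \textup{(II)}, we
can arrange that $d$ is real and $f(x)+d(x,y)>0$ everywhere.
\end{proposition}

\begin{proof}
Let $S=\spec f$. Apply Lemma~\ref{lem:separation} with $M=2|S|$, and label
the resulting polynomials $r_\gamma^+,r_\gamma^-$, $\gamma\in S$. We shall
let $k\to\infty$ with $f$ and $M$ fixed. Put
\[
 u(y)=\tfrac12\re\bigl(z_0r(z)\bigr),
 \qquad
 W(z)=\sum_{\gamma\in S}|\widehat f(\gamma)|
 \bigl(|r_\gamma^+-r|+|r_\gamma^--r|\bigr)(z).
\]
Then $|u|\le1/2$, $\int u=0$, and
$u^2=\frac18\bigl(|r|^2+\re(z_0^2r^2)\bigr)$. The last term has integral zero
unless $|K|=2$, when it is nonnegative. Hence $\int u^2\ge1/16$. Also
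$\|W\|_1\to0$, while $\|W\|_2$ stays bounded.

In case (I), take
\[
 d(x,y)=\frac14\sum_{\gamma\in S}\widehat f(\gamma)\gamma(x)
 \Bigl(z_0r_\gamma^+(z)+\overline{z_0r_\gamma^-(z)}\Bigr).
\]
Since all $2|S|$ spectra are disjoint, $d$ is separated and $\Lambda$ has
the stated form. Moreover, $|d-fu|\le W$.

In case (II), choose a real trigonometric polynomial $U(z)$ with
$W\le U\le W+1/k$, and take
\[
 d(x,y)=\frac12\re\Bigl(z_0\sum_{\gamma\in S}
 \widehat f(\gamma)\gamma(x)r_\gamma^+(z)\Bigr)+U(z)-\int U.
\]
If $|K|>2$, the sum in parentheses, its conjugate, and $U$ involve the three
distinct characters $z_0,\overline{z_0},1$ of the first variable. If
$|K|=2$, the sum is already real and only $z_0$ and $1$ occur. In either
event $d$ is separated. Its first term differs from $fu$ by at most $W$, so
\[
 f+d\ge f(1+u)-\int U\ge\frac f2-\int U,
 \qquad
 \iint|d-fu|\le3\int U.
\]
Since $\int U\to0$, positivity holds for large $k$.

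In both cases $\iint|d-fu|\to0$ and $\|\widehat d\,\|_\infty\to0$, while
$\|d\|_2$ stays bounded. Here we use $|\widehat U|\le\int U$ in case (II).
Thus
$\|\widehat d\,\|_{2+\eps}^{2+\eps}
\le\|\widehat d\,\|_\infty^{\eps}\|d\|_2^2\to0$,
and \eqref{eq:step} holds for large $k$.
\end{proof}

\section{Singular limits of perturbed products}\label{sec:limit}

\subsection{Substitution and iteration}

We replace the auxiliary variables by characters of $G$. Let
$\chi=(\chi_0,\ldots,\chi_m)$ be a tuple of $K$-valued characters, viewed as
a map $G\to K^{m+1}$, and put $w\cdot\chi=\sum_jw_j\chi_j\in\Gamma$. We say
that a property holds for \emph{generic} $\chi$ if there are a finite set
$A$ of nonzero frequencies $w$ and a finite set $Y\subset\Gamma$ such that
it holds whenever
\begin{equation}\label{eq:generic}
 w\cdot\chi\notin Y\qquad(w\in A).
\end{equation}
A finite conjunction of such properties again holds for generic $\chi$.
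Tuples satisfying \eqref{eq:generic} will be produced in
Sections~\ref{sec:integers} and~\ref{sec:further}.

\begin{lemma}\label{lem:substitution}
Let $\mathcal F\subset C(G\times K^{m+1})$ be compact and let $\eps>0$. For
generic $\chi$,
\begin{equation}\label{eq:substitution}
 \Bigl|\int\Psi(x,\chi(x))\dd x-\iint\Psi(x,y)\dd x\dd y\Bigr|\le\eps
 \qquad(\Psi\in\mathcal F).
\end{equation}
\end{lemma}

\begin{proof}
Choose finitely many trigonometric polynomials such that each member of
$\mathcal F$ is uniformly within $\eps/2$ of one of them. For a character
$\gamma(x)y^w$, the two integrals agree unless $w\ne0$ and
$w\cdot\chi=-\gamma$. Only finitely many such equations have to be excluded.
\end{proof}

Fix one of the cases (I) and (II), and set $\eps_n=16^{-n}$ and $f_0=1$.
Once $f_0,\ldots,f_{n-1}$ have been defined, write
\[
 S_j=\spec f_j,\qquad \phi_j=\max\{1-|f_j|,0\}\qquad(j<n).
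\]
Apply Proposition~\ref{prop:step} to $f_{n-1}$ and $\eps_n$, obtaining $u_n$,
$d_n$ and $\Lambda_n$. Put $F_n(x,y)=f_{n-1}(x)+d_n(x,y)$. Choose
$\chi=\chi^{(n)}$ with the following two properties, both of which hold for
generic $\chi$.
\begin{enumerate}
\item[(P1)] The frequencies $\gamma_w+w\cdot\chi$, $w\in\Lambda_n$, are
distinct and lie outside $S_{n-1}$. We denote their set by $B_n$.
\item[(P2)] Estimate \eqref{eq:substitution} holds with error $\eps_n$ for
$|F_n|$, $|F_n|^{1/2}$, and $\phi_j|F_n|$, $j<n$.
\end{enumerate}
Define
\begin{equation}\label{eq:recursion}
 f_n(x)=F_n\bigl(x,\chi^{(n)}(x)\bigr).
\end{equation}
Then $S_n=S_{n-1}\cup B_n$, and the coefficients on $S_{n-1}$ are unchanged.
In case (II) we have $f_n>0$, and if $|K|=2$ all frequencies still have
order at most two. Thus the construction can be repeated.

\begin{proposition}\label{prop:singular}
The measures $f_n\dd x$ converge weak-$*$ to a singular measure $\mu$ with
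\[
 \widehat\mu(0)=1,\qquad
 \spec\mu=\bigcup_nS_n,\qquad
 \widehat\mu\in\bigcap_{s>2}\ell^s.
\]
In case \textup{(II)}, $\mu$ is a probability measure.
\end{proposition}

\begin{proof}
The function $1+u_n$ is positive and has mean one. For
$\phi\in\{1,\phi_0,\ldots,\phi_{n-1}\}$, property (P2) and \eqref{eq:step}
therefore give
\begin{equation}\label{eq:mass}
 \int\phi|f_n|\le\iint\phi|f_{n-1}|(1+u_n)+2\eps_n
 =\int\phi|f_{n-1}|+2\eps_n.
\end{equation}
Taking $\phi=1$ shows that $\|f_n\|_1\le2$. Each Fourier coefficient is
eventually constant, so the weak-$*$ limit exists and has the stated
spectrum. It is positive in case (II). For fixed $s>2$ and all large $n$,
\eqref{eq:step} gives $\|\widehat\mu\|_{\ell^s(B_n)}\le\eps_n$. Hence
$\widehat\mu\in\ell^s$.

It remains to prove singularity. For $|t|\le1/2$, Taylor's formula gives
$(1+t)^{1/2}\le1+t/2-t^2/16$. Consequently $\int(1+u_n)^{1/2}\le1-2^{-8}$.
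Put $\alpha_n=\int|f_n|^{1/2}$. By (P2), subadditivity of the square root,
and Cauchy--Schwarz,
\[
 \alpha_n\le(1-2^{-8})\alpha_{n-1}+\eps_n^{1/2}+\eps_n.
\]
Thus $\alpha_n\to0$. Both $1-\phi_j$ and $\phi_j|f_j|$ are at most
$|f_j|^{1/2}$. Summing \eqref{eq:mass} over $n>j$ and using weak-$*$ lower
semicontinuity of the norm, we obtain
\[
 \int(1-\phi_j)\dd x\le\alpha_j,
 \qquad
 \int\phi_j\dd|\mu|\le\liminf_{n\to\infty}\int\phi_j|f_n|
 \le\alpha_j+2\sum_{n>j}\eps_n.
\]
Along a subsequence, $\phi_j\to1$ almost everywhere for Haar measure and
$\phi_j\to0$ almost everywhere for $|\mu|$. The two measures are therefore
mutually singular.
\end{proof}

\subsection{Sets with finite self-intersections}

The following facts are classical; compare \cite{Wallen,Pigno,HP}. We give
the short proof for a general group.

\begin{lemma}\label{lem:classical}
Suppose that $\Gamma$ is infinite and that $E\cap(\gamma+E)$ is finite for
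every $\gamma\ne0$. Then $E$ is a Rajchman set and a small $2$ set.
\end{lemma}

\begin{proof}
Write $\nu^{\rm a}$ and $\nu^{\rm s}$ for the absolutely continuous and
singular parts of a measure $\nu$. Suppose that $\widehat\nu$ vanishes at
infinity off $E$, but $|\widehat\nu(\gamma_j)|\ge c>0$ for distinct
$\gamma_j\in E$. Let $\sigma$ be a weak-$*$ cluster point of
$\overline{\gamma_j}\nu$. By the Riemann--Lebesgue lemma,
$\overline{\gamma_j}\nu^{\rm a}\to0$ weak-$*$. Hence
$|\sigma|\le|\nu^{\rm s}|$, and $\sigma$ is singular. For $\gamma\ne0$ we
have $\gamma+\gamma_j\notin E$ eventually, so $\widehat\sigma(\gamma)=0$.
Since $|\widehat\sigma(0)|\ge c$, the measure $\sigma$ is a nonzero multiple
of Haar measure, a contradiction.

Now let $\nu_1,\nu_2\in M_E$. If $P$ is a trigonometric polynomial of mean
zero, then $(P\nu_1)*\nu_2$ has finite spectrum. Thus
$(P\nu_1^{\rm s})*\nu_2$ is absolutely continuous. By regularity, there are
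continuous functions of mean zero, bounded by one, that equal $1$ outside
sets of arbitrarily small $|\nu_1^{\rm s}|$-measure. We may therefore let
$P\to1$ in $L^1(|\nu_1^{\rm s}|)$. It follows that $\nu_1^{\rm s}*\nu_2$,
and hence $\nu_1*\nu_2$, is absolutely continuous.
\end{proof}

\section{Integer spectra and exact thresholds}\label{sec:integers}

\subsection{Choice of scales}

In this section $G=\T$ and $K=\Sone$. At stage $n$ we choose positive
integers $R_n,N_n$ and use the frequencies
\[
 \chi_j=N_nR_n^{\,j}\quad(0\le j\le m),
 \qquad
 w\cdot\chi=N_n\lambda(w),\qquad \lambda(w):=\sum_{j=0}^mw_jR_n^{\,j}.
\]
For fixed $w\ne0$, the integer $\lambda(w)$ is nonzero when $R_n$ is large.
Any requirement \eqref{eq:generic} can therefore be met by first fixing a
large $R_n$ and then taking any sufficiently large $N_n$.

We also require that $\lambda(w)\ne0$ for every nonzero sum $w$ of four
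elements of $\Lambda_n\cup(-\Lambda_n)\cup\{0\}$, and that
\begin{equation}\label{eq:scales}
 N_n\ge4D_{n-1},\qquad D_{n-1}:=1+\max_{a\in S_{n-1}}|a|.
\end{equation}
Every $a\in S_n$ then has the form
\begin{equation}\label{eq:digits}
 a=N_n\lambda(w_a)+\gamma_a,
 \qquad w_a\in\Lambda_n\cup\{0\},\quad|\gamma_a|<D_{n-1}.
\end{equation}
Here $w_a=0$ exactly when $a\in S_{n-1}$. Because $d_n$ is separated, a
nonzero $w_a$ determines $a$.

\subsection{A coefficient estimate for all measures}

Proposition~\ref{prop:iteration} will control each block $B_n$. To add the
contributions of different blocks, we use the convex functions
\[
 \Phi(\zeta)=(1+|\zeta|^2)^{1/2}\quad(\zeta\in\mathbb C),
 \qquad
 h(t)=\begin{cases}t^2,&0\le t\le1,\\2t-1,&t\ge1.\end{cases}
\]

\begin{lemma}\label{lem:convexity}
If $X$ is an integrable complex random variable of mean zero and
$b\in\mathbb C$, then
\[
 \mathbb E\,\Phi(b+X)\ge\Phi(b)
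 +2^{-10}\mathbf 1_{\{|b|\le6\}}h(\mathbb E|X|).
\]
\end{lemma}

\begin{proof}
For $|b|>6$ this is Jensen's inequality. The Hessian of $\Phi$ on
$\mathbb R^2$ has eigenvalues $\Phi^{-1}$ and $\Phi^{-3}$. They are positive
everywhere and at least $2^{-9}$ on $\{|\zeta|\le7\}$. For $|b|\le6$,
integration along a ray from $b$ gives
\[
 \Phi(b+\zeta)\ge\Phi(b)+\nabla\Phi(b)\cdot\zeta+2^{-10}h(|\zeta|).
\]
Take expectations and apply Jensen's inequality to $h$.
\end{proof}

\begin{theorem}\label{thm:coefficients}
Let $\omega:\N\to(0,\infty)$ tend to infinity. In case \textup{(I)}, the
scales can be chosen so that the spectrum $E$ of the measure in
Proposition~\ref{prop:singular} satisfies all the assertions of Main
Theorem~A. More precisely,
\begin{equation}\label{eq:blocks}
 \sum_{n\ge1}\|\widehat\nu\|_{\ell^{s_*}(B_n)}^2\le C\|\nu\|^2
 \qquad(\nu\in M_E),
\end{equation}
with an absolute constant $C$.
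\end{theorem}

\begin{proof}
\noindent\emph{Step 1: One block.}
For $a=(a_w)_{w\in\Lambda_n}$, put
\[
 X_a(x,y)=\sum_{w\in\Lambda_n}a_we(\gamma_wx)y^w.
\]
Fix $x$. The form of $\Lambda_n$ in case (I) gives
$X_a=z_0P^+(z)+\overline{z_0P^-(z)}$, where $P^+$ and $P^-$ are
multi-affine. Together their coefficients have the magnitudes $|a_w|$.
Integration in $z_0$ gives $\int|X_a|\dd z_0\ge\max\{|P^+|,|P^-|\}$.
Proposition~\ref{prop:iteration} now yields, for every $x$,
\begin{equation}\label{eq:oneblock}
 \int|X_a(x,y)|\dd y\ge\tfrac12\bigl(\|P^+\|_1+\|P^-\|_1\bigr)
 \ge\tfrac12\|a\|_{\ell^{s_*}}.
\end{equation}
Also $\int X_a(x,y)\dd y=0$.

At stage $n$, require in addition that \eqref{eq:substitution} hold with
error $\eps_n$ for all the functions
\begin{equation}\label{eq:family}
 \Phi\bigl(g(x)+X_a(x,y)\bigr),
 \qquad \spec g\subset S_{n-1},\quad
 \|\widehat g\|_\infty\le1,\quad\|a\|_\infty\le1.
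\end{equation}
This family is compact and is determined before $R_n$ and $N_n$ are chosen.

\smallskip
\noindent\emph{Step 2: Summation over the blocks.}
Let $\nu\in M_E$ with $\|\nu\|\le1$, and put
$g_n(x)=\sum_{t\in S_n}\widehat\nu(t)e(tx)$. By \eqref{eq:scales} and
\eqref{eq:digits}, the set $S_n$ lies in $[-D_n,D_n]$, and $E\setminus S_n$
lies outside $[-2D_n,2D_n]$. Hence $g_n$ is the convolution of $\nu$ with a
de la Vall\'ee Poussin kernel, and $\|g_n\|_1\le3$. In particular,
$\{|g_n|\le6\}$ has measure at least $1/2$, and $1\le\int\Phi(g_n)\le4$.

Use \eqref{eq:family} with $g=g_{n-1}$ and
$a_w=\widehat\nu(\gamma_w+w\cdot\chi^{(n)})$. Lemma~\ref{lem:convexity} in
the variable $y$, together with \eqref{eq:oneblock}, gives
\[
 \int\Phi(g_n)\ge\int\Phi(g_{n-1})+2^{-11}h(t_n)-\eps_n,
 \qquad t_n:=\tfrac12\|\widehat\nu\|_{\ell^{s_*}(B_n)}.
\]
Summing, we find $\sum_nh(t_n)\le2^{13}$. Since $t^2\le h(t)(1+h(t))$, this
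proves \eqref{eq:blocks}. As $s_*>2$, assertion (i) of Main Theorem A
follows.

\smallskip
\noindent\emph{Step 3: Sums, differences and progressions.}
The cardinality $|S_n|=|S_{n-1}|+|\Lambda_n|$ does not depend on $N_n$. We
may therefore also require that
\[
 \omega(t)\ge|S_n|\qquad(t\ge N_n/2).
\]
Let $a,b\in S_n$, not both in $S_{n-1}$. If $a\ne b$, then $w_a\ne w_b$.
Also $w_a+w_b\ne0$, because $\Lambda_n\cap(-\Lambda_n)=\varnothing$. By
\eqref{eq:scales} and \eqref{eq:digits},
\[
 |a+b|\ge N_n/2,\qquad\text{and}\qquad|a-b|\ge N_n/2\quad\text{if }a\ne b.
\]
In particular, $E\cap(-E)=\{0\}$. For $t\ne0$, the sets $E\cap(t\pm E)$ are
empty if $2|t|<N_1$. Otherwise they lie in $S_n$, where $n$ is the largest
index with $N_n\le2|t|$. This proves (ii).

Suppose that $a+b=2c$ with $a,b,c\in E$ not all zero. Take the least $n$ for
which $S_n$ contains all three. Equations \eqref{eq:scales} and
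\eqref{eq:digits} give $\lambda(w_a+w_b-2w_c)=0$, so $w_a+w_b=2w_c$. If
$w_c=0$, then $w_a=w_b=0$, contrary to the choice of $n$. Thus $w_c$ belongs
to one of the cubes $\pm(\{1\}\times\{0,1\}^m)$. Comparing first coordinates
shows that $w_a$ and $w_b$ belong to the same cube. A vertex of a cube is
not the midpoint of two distinct vertices, so $w_a=w_b=w_c$ and $a=b=c$.
This proves (iii).

Finally, Lemma~\ref{lem:classical} shows that $E$ is a Rajchman set and a
small $2$ set. It is not a Riesz set, by Proposition~\ref{prop:singular}.
\end{proof}

\begin{remark}
The exponent in Proposition~\ref{prop:iteration} cannot be lowered, even at
the cost of a constant independent of $m$. Indeed, $\prod_{i\le m}(1+z_i)$
has $L^1$ norm $2^{m/s_*}$, and its coefficients have $\ell^s$ norm
$2^{m/s}$. We do not decide whether another construction gives Main Theorem
A(i) for $2<s<s_*$. The measure in Main Theorem A is complex. For the
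probability measures below, we do not assert an $\ell^s$ estimate on all of
$M_E$.
\end{remark}

\subsection{The exact gap criterion}

\begin{theorem}\label{thm:gaps}
Conditions \textup{(i)--(iii)} of Main Theorem~B are equivalent. If they
fail, the singular probability measure can be chosen with coefficients in
$\ell^s$ for every $s>2$. The set in Main Theorem~A can then also be chosen
inside $\{0,\pm n_k\}$ for some admissible sequence.
\end{theorem}

\begin{proof}
Under (iii), an admissible sequence is a finite union of Hadamard sequences.
Then $\{0,\pm n_k\}$ is a $\Lambda(4)$ set, and every measure with spectrum
in it has an $L^2$ density \cite{Zygmund,RudinGaps}. Thus (iii) implies (i),
which clearly implies (ii).

Suppose that (iii) fails, so that
\begin{equation}\label{eq:windows}
 \liminf_{k\to\infty}q_k\cdots q_{k+J-1}=1\qquad\text{for every }J.
\end{equation}
Run the construction in case (II), or in case (I) with the additional
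requirements of Theorem~\ref{thm:coefficients}. We build an admissible
sequence at the same time. Suppose that, before stage $n$, an admissible
finite sequence $n_1<\cdots<n_l$ contains the absolute values of all
elements of $S_{n-1}\setminus\{0\}$. Initially take $l=1$ and $n_1=1$.

Fix $R_n$, and put $J=|\Lambda_n|$ and $L=\max_{w\in\Lambda_n}|\lambda(w)|$.
Let $b_1<\cdots<b_{J'}$, where $J'\le J$, be the distinct absolute values of
the elements of $B_n$. We claim that, for all large $N_n$,
\begin{equation}\label{eq:ratios}
 b_{i+1}\ge(1+1/L)b_i\qquad(1\le i<J').
\end{equation}
If $|\lambda(w)|<|\lambda(w')|$, the ratio of the corresponding absolute
values tends to $|\lambda(w')/\lambda(w)|>1+1/L$ as $N_n\to\infty$. If
$|\lambda(w)|=|\lambda(w')|$ and $w\ne w'$, then $w'=-w$. This occurs only
in case (II). There $d_n$ is real, so $\gamma_{-w}=-\gamma_w$ and the two
absolute values coincide. This proves \eqref{eq:ratios}.

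By \eqref{eq:windows}, there is $k>l$ with $q_k\cdots q_{k+J-1}\le1+1/L$.
Extend the finite sequence in any admissible way up to index $k-1$. Now
choose $N_n$ so large that all earlier requirements hold and
$b_1>q_{k-1}n_{k-1}$. Set $n_{k+i-1}=b_i$ for $1\le i\le J'$. The extended
sequence is admissible by \eqref{eq:ratios}.

After all stages, $\spec\mu\subset\{0,\pm n_k\}$.
Proposition~\ref{prop:singular} in case (II) shows that (ii) fails and gives
the assertion about $\ell^s$. Case (I) gives the last assertion.
\end{proof}

\section{Other groups, prediction and pseudocontinuation}\label{sec:further}

\subsection{Arbitrary compact abelian groups}

\begin{theorem}\label{thm:groups}
Let $G$ be an infinite compact abelian group. There is a singular
probability measure $\mu$ on $G$, with $\widehat\mu\in\ell^s$ for all $s>2$,
whose spectrum $E$ has finite intersection with $\gamma+E$ for every
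$\gamma\ne0$. Thus $E$ is a Rajchman set and a small $2$ set, but not a
Riesz set.
\end{theorem}

\begin{proof}
If $\{\gamma\in\Gamma:p\gamma=0\}$ is infinite for some prime $p$, call this
subgroup $\Gamma_0$ and let $K$ be the group of $p$th roots of unity.
Otherwise let $\Gamma_0=\Gamma$ and $K=\Sone$. In either case $\Gamma_0$ is
an infinite group of $K$-valued characters. Multiplication by an integer $j$
is finite-to-one on $\Gamma_0$, provided that $p\nmid j$ in the first case
and $j\ne0$ in the second.

Any requirement \eqref{eq:generic} can now be met by choosing
$\chi_0,\ldots,\chi_m\in\Gamma_0$ in succession. When choosing $\chi_i$,
consider those $w\in A$ whose last nonzero coordinate is $w_i$. They exclude
only finitely many values of $\chi_i$.

Run the construction \eqref{eq:recursion} in case (II). At stage $n$,
require also that
\[
 a-b\notin S_{n-1}-S_{n-1}
\]
whenever $a,b\in S_n$ are distinct and do not both belong to $S_{n-1}$. This
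holds for generic $\chi$. Indeed, since $d_n$ is separated, $a-b$ is the sum
of $(w-w')\cdot\chi$, with distinct $w,w'\in\Lambda_n\cup\{0\}$, and an
element of a finite set independent of $\chi$. Once a nonzero element has
appeared as a difference in some $S_n$, it acquires no further
representations. Hence $E\cap(\gamma+E)$ is finite for $\gamma\ne0$. Apply
Proposition~\ref{prop:singular} and Lemma~\ref{lem:classical}.
\end{proof}

\subsection{Predictive sets}

Following Chandgotia and Weiss \cite{CW}, call $P\subset\N$
\emph{predictive} if, for every finite-valued stationary process $(X_i)$ of
zero entropy, $X_0$ is measurable with respect to $(X_{-i})_{i\in P}$. An
\emph{SIP set} consists of the positive finite sums $\sum\pm a_j$ of
distinct terms of an infinite increasing sequence of positive integers. A
set is \emph{SIP$^*$} if it meets every SIP set. Chandgotia and Weiss proved
that predictive sets are SIP$^*$, and related prediction to Riesz sets
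through Gaussian processes. Main Theorem B shows, by that route, that the
converse fails.

\begin{corollary}\label{cor:prediction}
Let $q_k\ge1$ tend to one. There are an admissible sequence $(n_k)$ with
$n_{k+1}-n_k\to\infty$ and a stationary $\{\pm1\}$-valued process of zero
entropy such that $X_0$ is uniformly distributed and independent of
\[
 \bigl(X_i:i\in\Z\setminus\{0,\pm n_k:k\ge1\}\bigr).
\]
The set $\N\setminus\{n_k:k\ge1\}$ is SIP$^*$ but not predictive.
\end{corollary}

\begin{proof}
We may increase $q_k$ so that $q_k\ge1+2/k$. Every admissible sequence then
satisfies $n_k\ge k(k+1)/2$ and $n_{k+1}-n_k\ge k+1$. Take the singular
probability measure from Theorem~\ref{thm:gaps} and average it with its
reflection. The resulting measure $\sigma$ is even and singular, and its
spectrum lies in $\{0,\pm n_k\}$.

Let $(Z_i)$ be the centered real stationary Gaussian process with covariance
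$\widehat\sigma$. A Gaussian process with singular spectral measure has zero
entropy \cite{delaRue}, and so does its factor $X_i=\operatorname{sign}Z_i$.
The variable $Z_0$ is uncorrelated with every $Z_i$ for which
$i\notin\{0,\pm n_k\}$. It is therefore independent of their joint
$\sigma$-algebra.

An SIP set contains both $a_j$ and $a_j+a_1$ for every $j>1$. It cannot lie
in a sequence whose gaps tend to infinity, which proves the last assertion.
\end{proof}

\subsection{Pseudocontinuation of gap series}

A holomorphic function in the unit disc has a \emph{pseudocontinuation} if
some meromorphic function in the exterior has the same nontangential
boundary values almost everywhere. Aleksandrov \cite{Aleksandrov} showed
that a Hadamard gap series of bounded type with a pseudocontinuation of
bounded type is a polynomial. The gap hypothesis cannot be replaced by any
ratio bound tending to one, even for functions of positive real part.

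\begin{corollary}
Let $q_k\ge1$ tend to one. There are an admissible sequence $(n_k)$ and a
nonpolynomial function $F(z)=1+\sum_kc_kz^{n_k}$ of positive real part in
the unit disc that has a pseudocontinuation of bounded type.
\end{corollary}

\begin{proof}
For the probability measure of Theorem~\ref{thm:gaps}, put
\[
 F(z)=\int_\T\frac{e(x)+z}{e(x)-z}\dd\mu(x)
 =1+2\sum_k\widehat\mu(n_k)z^{n_k}.
\]
Its real part is the Poisson integral of $\mu$. Since $\mu$ is singular, $F$
is not a polynomial, and its nontangential limits are purely imaginary
almost everywhere. The function $-\overline{F(1/\overline z)}$, $|z|>1$, has
the same limits. It is of bounded type because its real part is negative.
\end{proof}

\end{document}
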